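\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Met}{\mathcal R_{K\ge 0}}
\newcommand{\MetW}{\mathcal R^{\mathrm{Wh}}_{K\ge 0}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title[Exotic spheres and open nonnegatively curved manifolds]
{Exotic spheres and families of open nonnegatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by Belegradek gives elements of order two in homotopy
groups of the space of complete nonnegatively curved metrics on certain
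open spin manifolds. We show that in the compact-open topology, for which
the theorem is stated, the classes used in its proof are zero. We give
short proofs of the entire statement in the Whitney topology, and of one
of its two series of degrees in the compact-open topology when the soul
has codimension one. The other compact-open cases are left unsettled.
\end{abstract}
\maketitle

\section{Introduction}

A family of diffeomorphisms of a disk determines a homotopy sphere. If the
disk lies in a Riemannian manifold, the family also determines a family of
metrics, by pullback. N.~Hitchin~\cite{Hit} proved that on a closed spin
manifold of positive scalar curvature these metrics cannot be contracted
through such metrics unless the $\alpha$-invariant of the homotopy sphere
vanishes. Suitable families in infinitely many degrees were constructed by
D.~Crowley, T.~Schick and W.~Steimle~\cite{CSS}.

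For a connected manifold $V$ let $\Met(V)$ be the set of complete metrics
of nonnegative sectional curvature, with the compact-open smooth topology.
I.~Belegradek~\cite[Theorem 1.1]{Bel} stated the following.

\begin{quote}
$(*)$ Let $V$ be open, spin and $n$-dimensional, and let $g\in\Met(V)$ have
a non-flat soul. Assume that either (i) $V$ is a closed manifold times
$\R$, or (ii) the soul has no nowhere zero normal vector field, and the
normal exponential map of the soul is a diffeomorphism for all metrics in
the path-component of $g$. Then $\pi_{m-n}(\Met(V),g)$ contains an element
of order two whenever $m\ge n\ge 6$ and $m\equiv 0,1\pmod 8$.
\end{quote}

This paper is an attempt to prove $(*)$ simply, and \emph{it falls short of
proving $(*)$ as stated}. The obstacle is that the argument in~\cite{Bel},
the only one we know of, is incorrect. The elements that it claims to be
nonzero come from the following map.

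\begin{prop}\label{prop: vanishing}
Let $D^n$ be an embedded disk in an open connected $n$-manifold $V$,
$n\ge 2$, and let $g\in\Met(V)$. Then the map
$\Diff(D^n,\partial)\to\Met(V)$, $\psi\mapsto\psi^*g$, is null-homotopic
relative to the basepoint.
\end{prop}

There are two ways around this. The first is to keep the elements and
change the topology. Let $\MetW(V)$ be the same set of metrics with the
Whitney (that is, strong) smooth topology. Then all of $(*)$ holds, under a
weaker hypothesis that involves the metric $g$ alone.

\begin{thm}\label{thm: whitney}
Let $V$ be an open connected spin $n$-manifold. Suppose $g\in\Met(V)$ has a
non-flat soul whose normal exponential map is a diffeomorphism. If
$m\ge n\ge 6$ and $m\equiv 0,1\pmod 8$, then $\pi_{m-n}(\MetW(V),g)$
contains an element of order two.
\end{thm}

The hypothesis on the exponential map is part of (ii), and it follows
from (i) by the splitting theorem. The second way is to keep the topology
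and use diffeomorphisms whose support is not confined to a compact set.

\begin{thm}\label{thm: codim one}
Let $V$ be an open connected spin $n$-manifold. Suppose $g\in\Met(V)$ has a
non-flat soul of codimension one. If $m\ge n\ge 6$ and $m\equiv 1\pmod 8$,
then $\pi_{m-n}(\Met(V),g)$ contains an element of order two.
\end{thm}

For $m\equiv 1\pmod 8$ this proves $(*)$ in case (i), and also in case (ii)
for souls of codimension one, e.g., for the tautological line bundle over
$\R\mathrm P^{4j+2}$, $j\ge 1$. We neither prove nor disprove $(*)$ when
$m\equiv 0\pmod 8$ or the soul has codimension at least two. These cases
would have consequences for closed manifolds:

\begin{prop}\label{prop: spheres}
If $n\ge 6$ and $\Met(S^{n-1})$ is path-connected, then so is
$\Met(S^{n-1}\times\R)$.
\end{prop}

Thus $(*)$ with $m=n=8j$ implies that $\Met(S^{8j-1})$ is not
path-connected for any $j\ge 1$. This is true for $j=1$ by~\cite{Des,Goo},
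but we know of no proof for general $j$.

Both theorems are proved in the same way. A null-homotopy of the pulled
back metrics yields a closed manifold that fibers over a sphere with
non-flat fibers of $K\ge 0$. Such a manifold has a metric of positive
scalar curvature, which the $\alpha$-invariant forbids. In
Theorem~\ref{thm: whitney} the fiber is a fixed convex hypersurface in
$V\times\R$, and in Theorem~\ref{thm: codim one} the fibers are the souls.
As in~\cite{Bel}, the diffeomorphisms of the disk are taken
from~\cite{CSS}. We do not need cylindrical ends, Ricci flow, concordances,
or any result of~\cite{Bel}.

Most of the ingredients have a history. Convex hypersurfaces in
$V\times\R$ were used to modify metrics by L.~Guijarro~\cite{Gui} and then
in~\cite{Bel}, where the plan of applying Hitchin's method to a double
originates. The conformal change in Lemma~\ref{lem: psc} is
classical~\cite{KW}; see~\cite{SW} for a comparison of the spaces of
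metrics of nonnegative and positive scalar curvature. Continuity properties
of souls are studied in~\cite{BKS,BFK,TW}, and Lemma~\ref{lem: souls} is an
elementary instance. The invariant in Lemma~\ref{lem: pin} is a hands-on
version of the index obstruction for $\mathrm{Pin}^-$ manifolds,
cf.~\cite{KT,RS}. Pushing supports to infinity is a standard trick, and the
two-sided push in Lemma~\ref{lem: diffeos} is borrowed from the theory of
bounded automorphisms, see~\cite{WW}.

{\bf Conventions.} We write $D^d=[-1,1]^d$ (a round disk when it is a
hemisphere) and $S^k=\R^k\cup\{\infty\}$. Elements of $\Diff(D^d,\partial)$
are the identity near the boundary. If $m=n$ there is no group structure,
and an \emph{element of order two} means the path-component of a metric
$\phi^*g$ that cannot be joined to $g$, where $\phi$ is a diffeomorphism
such that $(\phi^2)^*g$ can be joined to $g$. All our comments
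on~\cite{Bel} refer to its arXiv version.

{\bf Structure of the paper.} The two propositions are proved in
Section~\ref{sec: infinity}, which is not used later.
Section~\ref{sec: bundles} lists the results we quote and proves the only
lemma needed for Theorem~\ref{thm: whitney}. Section~\ref{sec: codim one}
prepares for Theorem~\ref{thm: codim one}. Both theorems are proved in
Section~\ref{sec: main}.

\section{Pushing a disk to infinity}\label{sec: infinity}

Throughout the paper $\tau_t(p,r)=(p,r+t)$ denotes translation in
$D^{n-1}\times\R$.

\begin{proof}[Proof of Proposition~\ref{prop: vanishing}]
Thickening a properly embedded ray gives a proper embedding of
$D^{n-1}\times[-1,\infty)$ into $V$. We may assume that it extends the
given embedding of $D^n$, because any two embeddings of $D^n$ into $V$ are
ambiently isotopic, up to a reflection in the first coordinate. For
$\psi\in\Diff(D^n,\partial)$ and $t\ge 0$ let $\psi_t$ equal
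$\tau_t\psi\tau_{-t}$ on $\tau_t(D^n)$ and the identity elsewhere, and let
$\psi_\infty$ be the identity. The metrics $\psi_t^*g$ are isometric to
$g$, so they lie in $\Met(V)$. A given compact set misses $\tau_t(D^n)$ for
all large $t$, and then $\psi_t^*g=g$ on this set for every $\psi$. Hence
$(\psi,t)\mapsto\psi_t^*g$ is continuous on
$\Diff(D^n,\partial)\times[0,\infty]$, and it is the required homotopy.
\end{proof}

\begin{rmk}
The error in~\cite{Bel} is in Theorem 4.1, which transfers a null-homotopy
from $V$ to a closed double. Applied to the null-homotopy above, it would
contradict~\cite[Corollary 1.9]{CSS}. In the notation of~\cite{Bel}, the
last step of its proof asserts that $\widehat f(x)=\widehat f(z)$ outside
$D_z$ for all $x\in X$. However, the metric on the neck is assembled from
the metrics $b_{q_s(x)}$, where $q_s$ contracts the parameter space $Y$.
The paths $s\mapsto q_s(x)$ need not stay in $X$, so this metric depends
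on~$x$.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop: spheres}]
It suffices to join every $h\in\Met(V)$, where $V=S^{n-1}\times\R$, to a
metric $b+dt^2$ with $b\in\Met(S^{n-1})$. Since $V$ has two ends, $(V,h)$
is isometric to a product $L\times\R$ with $L$ closed~\cite{CG71}. For large
$T$ the region between $L\times\{0\}$ and $S^{n-1}\times\{T\}$ is an
h-cobordism, since $V$ deformation retracts onto the region and onto each
of its boundary components. By the h-cobordism theorem the two
hypersurfaces are ambiently isotopic. After pulling $h$ back by an isotopy
we may thus assume that $L\times\{0\}=S^{n-1}\times\{0\}$.

The normal exponential map of this hypersurface is a diffeomorphism $e$ of
$V$ that fixes the hypersurface pointwise, preserves its sides, and
satisfies $e^*h=b+dt^2$. Set $\mu_s(p,t)=(p,st)$. As $s\to 0$, the
diffeomorphisms $\mu_s^{-1}e\mu_s$ converge smoothly on compact sets to a
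map $(p,t)\mapsto(p,a(p)t)$ with $a>0$, which is isotopic to the identity.
So $e^*h$ can be joined to $h$.
\end{proof}

\section{Bundles with nonnegatively curved fibers}\label{sec: bundles}

A smooth family $\phi\co S^k\to\Diff M$ defines a bundle
$M_\phi\to S^{k+1}$ by gluing two copies of $D^{k+1}\times M$ via
$(x,v)\mapsto(x,\phi_x(v))$, $x\in S^k$. If the family $\phi_x^*g$ extends
to a continuous family of metrics $g_y$, $y\in D^{k+1}$, then the fibers
of $M_\phi$ acquire a continuous family of metrics: use $g_y$ over the
first hemisphere and $g$ over the second.

A class in $\pi_k\Diff(D^d,\partial)$ is represented by a smooth family
$\delta_x$ that is the identity unless $x$ lies in a compact subset of the
interior of $D^k$. It defines an element
$F_\delta(x,p)=(x,\delta_x(p))$ of $\Diff(D^{k+d},\partial)$, and hence a
twisted sphere $\Sigma_\delta$ of dimension $k+d+1$. Cutting a connected
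manifold along a codimension one disk and regluing by $F_\delta$ amounts to
connected sum with $\Sigma_\delta$, suitably oriented. In particular, if
$D^d$ lies in a closed connected $d$-manifold $M$, then
\begin{equation}\label{eq: sum}
M_\delta\cong(S^{k+1}\times M)\,\#\,\Sigma_\delta .
\end{equation}

We use the following known results.
\begin{itemize}
\item[(A)] The ring homomorphism $\alpha\co\Omega^{\mathrm{Spin}}_*\to KO_*$
vanishes on manifolds of positive scalar curvature. If $\eta$ is its value
on the circle with the translation invariant spin structure, then
multiplication by $\eta$ is an isomorphism of $KO_{8j+1}\cong\Z_2$ onto
$KO_{8j+2}$. See~\cite{Hit} and~\cite[Chapter II, \S\S 7--8]{LM}.
\item[(B)] If $d\ge 6$, $k\ge 0$ and $d+k\equiv 0,1\pmod 8$, then
$\pi_k\Diff(D^d,\partial)$ contains a class $[\delta]$ of order two with
$\alpha(\Sigma_\delta)\neq 0$. For $d=6$ this is~\cite[Theorem 1.1]{CSS};
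for larger $d$ regard $d-6$ of the parameters as coordinates on the disk.
\item[(C)] Let $M$ be complete and connected with $K\ge 0$. If $M$ is
closed, then it is aspherical if and only if it is flat. If $M$ is open,
then it is diffeomorphic to the normal bundle of a soul, and the Busemann
function $b_\gamma(p)=\lim_{t\to\infty}(t-d(p,\gamma(t)))$ of every ray
$\gamma$ is convex. If $M$ has two ends, then it is the Riemannian product
of a closed manifold and $\R$. See~\cite{CG71,CG72,Wu}.
\end{itemize}

\begin{lem}\label{lem: psc}
Let $W\to B$ be a smooth bundle of closed manifolds whose fiber is
connected, not aspherical, and of dimension $d\ge 3$. If the fibers carry a
continuous family of metrics $h_b$ of $K\ge 0$, then $W$ admits a metric of
positive scalar curvature.
\end{lem}

\begin{proof}
No $h_b$ is flat, so its scalar curvature $\scal_b$ is nonnegative and
somewhere positive. Hence the operator
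$L_b=\frac{4(d-1)}{d-2}\nabla^*\nabla+\scal_b$ on functions is invertible,
and $u_b=L_b^{-1}(1)$ depends continuously on $b$ in the smooth topology.
At a minimum point of $u_b$ we have $\scal_b u_b\ge 1$, so $u_b>0$. The
metric $u_b^{4/(d-2)}h_b$ has scalar curvature $u_b^{-(d+2)/(d-2)}>0$.
Positivity is an open condition, so we can approximate these metrics by a
smooth family of positive scalar curvature. Extend the family to a metric
on $W$ for which $W\to B$ is a Riemannian submersion, and multiply it along
the fibers by $t$. By O'Neill's formula~\cite[9.37]{Bes} the scalar
curvature of $W$ is then $t^{-1}\scal_{\mathrm{fiber}}+O(1)$ as $t\to 0$.
\end{proof}

\section{Souls of codimension one}\label{sec: codim one}

In this section $V$ is an open connected $n$-manifold, $*\in V$, and
$g\in\Met(V)$ has a soul of codimension one.

\begin{lem}\label{lem: souls}
One can assign to each $h\in\Met(V)$ a closed $h$-totally geodesic
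hypersurface $S_h$ whose normal exponential map is a diffeomorphism, so
that $S_h$ depends continuously on $h$ in the smooth topology, and
$S_{\phi^*h}=\phi^{-1}(S_h)$ for every diffeomorphism $\phi$ that
fixes~$*$.
\end{lem}

\begin{proof}
By (C), $V$ is a line bundle over a closed manifold. If the bundle is
trivial, set $V'=V$. Otherwise let $V'$ be the double cover that
trivializes it, with deck involution $\sigma$. In either case $V'$ has two
ends, and in the second case $\sigma$ interchanges them.

By (C), $(V',h)$ splits as $L\times\R$ with $L$ closed and connected. The
solutions of
\[
\nabla du=0,\qquad |du|=1
\]
are constant on the $L$-slices, so they are the functions $\pm t+c$, where
$t$ is the coordinate on $\R$. Require $u(*)=0$ in the first case and
$u\circ\sigma=-u$ in the second. This singles out a solution $u_h$ up to
sign. Let $S_h$ be the image of $u_h^{-1}(0)$ in $V$. Only continuity
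remains to be checked.

Let $h_i\to h$. Each $u_{h_i}$ vanishes somewhere on a fixed compact set,
namely $\{*\}$ or a path joining a point to its $\sigma$-image. The two
equations then bound all derivatives of $u_{h_i}$ on compact sets,
uniformly in $i$. Every subsequential limit is $\pm u_h$, so with suitable
signs $u_{h_i}\to u_h$ smoothly on compact sets. Thus for large $i$ the
zero set of $u_{h_i}$ contains the graph of a function on $u_h^{-1}(0)$,
and these functions tend smoothly to zero. The zero set is a connected
hypersurface, so it equals the graph.
\end{proof}

Set $S=S_g$ and view $V$ as a line bundle over $S$. Trivialize the bundle
over a small disk $D^{n-1}\subset S$ such that $D^{n-1}\times\R$ misses
$*$, and put $U=V\setminus(D^{n-1}\times\R)$. If a family
$\phi\co S^k\to\Diff V$ is the identity on $U$, then $V_\phi$ contains
$S^{k+1}\times U$.

\begin{lem}\label{lem: diffeos}
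Let $n\ge 6$, $k\ge 0$ and $m=n+k\equiv 1\pmod 8$. There are a smooth
family $\phi\co S^k\to\Diff V$, equal to the identity on $U$ and of order
at most two in $\pi_k\Diff V$, and a closed hypersurface
$W_0\subset V_\phi$ such that
\begin{itemize}
\item $W_0$ agrees with $S^{k+1}\times S$ inside $S^{k+1}\times U$,
\item $W_0\cong(S^{k+1}\times S)\,\#\,\Sigma$ for a homotopy sphere
$\Sigma$ with $\alpha(\Sigma)\neq 0$.
\end{itemize}
\end{lem}

\begin{proof}
If $n\ge 7$, take $[\delta]\in\pi_k\Diff(D^{n-1},\partial)$ as in (B), set
$\phi_x=\delta_x\times\mathrm{id}_\R$ on $D^{n-1}\times\R$, and apply
\eqref{eq: sum} to $W_0=S_\delta$.

If $n=6$, then $k\ge 3$, and we take
$[\delta]\in\pi_{k-1}\Diff(D^n,\partial)$ as in (B). Sliding the disk along
$D^{n-1}\times\R$ turns each $\psi\in\Diff(D^n,\partial)$ into a loop
$t\mapsto\tau_t\psi\tau_{-t}$ in $\Diff V$, equal to the identity at
$t=\pm\infty$. The induced homomorphism
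$\pi_{k-1}\Diff(D^n,\partial)\to\pi_k\Diff V$ sends $[\delta]$ to the class
of
\[
\phi_{(x,t)}=\tau_t\delta_x\tau_{-t},\qquad (x,t)\in\R^{k-1}\times\R,
\]
which therefore has order at most two. The gluing map of $V_\phi$ is
supported in the closed subset
\[
T=\{(x,t,p,r)\,:\,x\in D^{k-1},\ p\in D^{n-1},\ |r-t|\le 1\}
\]
of $S^k\times V$; in particular, it is smooth. In the coordinates
$w=(x,p,r-t)$ and $t$ we have $T=D^{m-1}\times\R$, the gluing map is
$F_\delta\times\mathrm{id}_\R$, and $S^k\times S$ meets $T$ in the graph
$t=-w_{m-1}$. Deform the function $-w_{m-1}$, keeping it fixed near
$\partial D^{m-1}$, to a function that vanishes on the support of
$F_\delta$. The graphs give an isotopy from $S^k\times S$ to a hypersurface
$Q$ that is invariant under the gluing map, which acts on $Q$ by $F_\delta$
in a disk and by the identity elsewhere. Running the isotopy over a collar
of $\partial D^{k+1}$ gives an embedded copy of $D^{k+1}\times S$ in
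$D^{k+1}\times V$ with boundary $Q$. The copies over the two hemispheres
fit together to form $W_0\cong(S^{k+1}\times S)\,\#\,\Sigma_\delta$.
\end{proof}

The hypersurface $W_0$ may be non-orientable, but the homotopy sphere can
still be detected.

\begin{lem}\label{lem: pin}
Let $m\ge 9$ and $m\equiv 1\pmod 8$. Let $W$, $W_0$ be closed hypersurfaces
in a spin $(m+1)$-manifold $X$ that are homologous mod $2$. Suppose
$W_0\cong P\,\#\,\Sigma$, where $P$ admits a metric of positive scalar
curvature and $\Sigma$ is a homotopy sphere with $\alpha(\Sigma)\neq 0$.
Then $W$ admits no metric of positive scalar curvature.
\end{lem}

\begin{proof}
A \emph{pin structure} on a manifold $N$ is a Euclidean line bundle $\nu$
together with a spin structure on $TN\oplus\nu$. A hypersurface in a spin
manifold has one, with $\nu$ the normal bundle. Dividing each fiber of
$\nu$ by the lattice of vectors of integer length gives a circle bundle
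$\pi\co\widehat N\to N$ with $T\widehat N\cong\pi^*(TN\oplus\nu)$, so
$\widehat N$ inherits a spin structure. The same construction applies to
cobordisms. Hence $\beta(N)=\alpha(\widehat N)\in KO_{m+1}\cong\Z_2$ is an
additive cobordism invariant of closed pin $m$-manifolds.

Since $\nu$ has structure group $\{\pm1\}$, a metric on $N$ induces a metric
on $\widehat N$ that is locally isometric to $N\times\R$. By (A), $\beta$
therefore vanishes on manifolds of positive scalar curvature. Also
$\widehat\Sigma=\Sigma\times S^1$ with the translation invariant spin
structure on $S^1$, so $\beta(\Sigma)=\eta\,\alpha(\Sigma)\neq 0$.

The Thom space $MO(1)=\R\mathrm P^\infty$ is a $K(\Z_2,1)$, so $W$ and $W_0$
cobound a compact hypersurface in $X\times[0,1]$, see~\cite{Tho}. Attaching
an $m$-handle to $W_0\times[0,1]$ gives a cobordism from $W_0$ to
$P\sqcup\Sigma$, over which the pin structure extends because $m>2$. Thus
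$\beta(W)=\beta(W_0)=\beta(P)+\beta(\Sigma)\neq 0$.
\end{proof}

\section{Proof of main results}\label{sec: main}

In both proofs $k=m-n$.

\begin{proof}[Proof of Theorem~\ref{thm: whitney}]
Embed $D^n$ into $V$ and take $[\delta]\in\pi_k\Diff(D^n,\partial)$ as in
(B). The map $\Diff(D^n,\partial)\to\MetW(V)$, $\psi\mapsto\psi^*g$, is
continuous because its values agree outside $D^n$. So it suffices to show
that the family $\delta_x^*g$ does not extend to a Whitney continuous family
$g_y$, $y\in D^{k+1}$. Suppose it does.

{\bf Step 1: The metrics agree outside a compact set.}
Each $z\in D^{k+1}$ has a neighborhood on which $g_y=g_z$ outside a single
compact subset of $V$. Otherwise there are $y_i\to z$ and points $p_i$
tending to infinity with $g_{y_i}(p_i)\neq g_z(p_i)$. Choose a positive
continuous function $\varepsilon$ on $V$ with
$\varepsilon(p_i)<|g_{y_i}-g_z|(p_i)$. Then the Whitney neighborhood
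$\{h:|h-g_z|<\varepsilon\}$ of $g_z$ contains no $g_{y_i}$, contrary to
continuity. Let $S$ be the given soul of $g$, and $\rho$ the $g$-distance to
$S$. As $D^{k+1}$ is compact and connected, there is $R>1$ such that
$\{\rho<R-1\}$ contains $D^n$ and every $g_y$ equals $g$ outside this set.

{\bf Step 2: Closing up.}
Since the normal exponential map of $S$ is a diffeomorphism, $\rho$ is
smooth off $S$, and every unit speed geodesic $\gamma$ that leaves $S$
orthogonally is a ray with $\rho(\gamma(t))=t$. The triangle inequality
gives $b_\gamma\le\rho$, with equality along $\gamma$. These rays cover
$V$, so $\rho=\sup_\gamma b_\gamma$ is convex by (C). Let
$\chi\co\R\to[0,\infty)$ be a smooth convex function that vanishes
precisely on $(-\infty,R]$, and set
\[
M=\{(p,t)\in V\times\R\,:\,\chi(\rho(p))+t^2=1\}.
\]
This is a level set of a smooth proper convex function on
$(V\times\R,\,g+dt^2)$, at a level above the minimum. Hence $M$ is a closed
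two-sided hypersurface, so it is spin, and it has $K\ge 0$ by the Gauss
equation. It is a bundle over $S$ whose fibers are spheres of positive
dimension, with the section $S\times\{1\}$. Therefore $M$ is connected, and
it is not aspherical because $S$ is not, by (C).

{\bf Step 3: The contradiction.}
The region $\{\rho<R\}\times\{1\}$ of $M$ is an isometric copy of
$(\{\rho<R\},g)$. Replacing $g$ by $g_y$ on this region gives metrics of
$K\ge 0$ on $M$, and for $y\in S^k$ they are the pullbacks of the original
metric by $\delta_y$. So the fibers of $M_\delta$ carry a continuous family
of metrics of $K\ge 0$, and $M_\delta$ admits a metric of positive scalar
curvature by Lemma~\ref{lem: psc}. Since $S^{k+1}\times M$ is a spin
boundary, \eqref{eq: sum} gives a spin structure on $M_\delta$ with
$\alpha(M_\delta)=\alpha(\Sigma_\delta)\neq 0$. This contradicts (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: codim one}]
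Take $\phi$ and $W_0$ from Lemma~\ref{lem: diffeos}. It suffices to show
that the family $\phi_x^*g$ is not null-homotopic in $\Met(V)$. If it is,
then the fibers of $X=V_\phi$ carry a continuous family of complete metrics
$g_b$, $b\in S^{k+1}$, of $K\ge 0$, with $g_b=g$ over the second
hemisphere. Every $\phi_x$ fixes $*$, so Lemma~\ref{lem: souls} gives a
continuous family of closed hypersurfaces $S_{g_b}$ in the fibers.
Approximate it by a smooth family; locally in $b$ the hypersurfaces are
graphs over a fixed one, and one mollifies in $b$, chart by chart. The
union of the new family is a closed hypersurface $W\subset X$ that fibers
smoothly over $S^{k+1}$.

The fiber of $W$ over $b$ is a normal graph over $S_{g_b}$. Pulling back
the metric of $S_{g_b}$ gives it a metric of $K\ge 0$ that is continuous in
$b$. The fiber is homotopy equivalent to $V$, and hence to the non-flat
soul of $g$, so it is not aspherical. By Lemma~\ref{lem: psc}, $W$ admits a
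metric of positive scalar curvature, and so does $P=S^{k+1}\times S$.

This contradicts Lemma~\ref{lem: pin}, once we check that $X$ is spin and
that $W$, $W_0$ are homologous mod $2$. The inclusion $U\subset V$ is
$(n-2)$-connected, hence so is the inclusion of the spin manifold
$S^{k+1}\times U$ into $X$. Thus $w_1(X)$ and $w_2(X)$ vanish. The Wang
sequence embeds $H_m(X;\Z_2)$ into $H_{n-1}(V;\Z_2)\cong\Z_2$, so it
remains to see that neither hypersurface is null-homologous. Take a fiber
of the line bundle $V\to S$ that lies in $U$, and place it over the center
of the second hemisphere. This is a properly embedded line in $X$ that
meets each of $W$ and $W_0$ transversely in exactly one point.
\end{proof}

\end{document}
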